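\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,tikz}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Extremal approach to square pegs]{An extremal approach to the square peg problem for two Lipschitz graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Toeplitz asked whether the four vertices of some square can be found on every simple closed plane curve. Tao proved that they can when the curve consists of two graphs with Lipschitz constant less than one. We give a short elementary proof of this theorem. Among all squares with sides of slope $\pm1$, take one that best approximates the region between the graphs, as measured by the area of the symmetric difference. Its boundary meets the curve at the vertices of a square.

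The same argument shows that two $1$-Lipschitz graphs inscribe a square whose sidelength is at least half the largest vertical gap between them. This is the sharp constant predicted by Rifford. A variant recovers, without Floer homology, the theorem of Greene and Lobb that such a curve inscribes rectangles of every aspect ratio.
\end{abstract}

\maketitle

\section{Introduction}

We say that a set $\Gamma\subset\R^2$ \emph{inscribes a square} if some non-degenerate square has all of its vertices in $\Gamma$, and we use the same language for rectangles. Nothing is required of the sides. In 1911 Toeplitz \cite{toeplitz} posed the following problem.

\begin{conjecture}[Square peg problem]\label{spp}
Every simple closed curve in $\R^2$ inscribes a square.
\end{conjecture}

The conjecture is open. We list some of the known cases, and refer to \cite{matschke} for the earlier history.
\begin{itemize}
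\item Emch \cite{emch} treated piecewise analytic curves, Schnirelman \cite{sch} a class containing the $C^2$ curves, and Stromquist \cite{strom} locally monotone curves.
\item Tao \cite{tao} treated unions of two graphs with Lipschitz constant less than $1$. Rifford \cite{rifford} made that argument quantitative, and so reached Lipschitz constant $1$.
\item Greene and Lobb \cite{gl-rect} found rectangles of every aspect ratio on smooth curves, using symplectic geometry. In \cite{gl-graphs} they used Floer homology to raise Tao's threshold from $1$ to $1+\sqrt2$.
\item Asano and Ike \cite{ai} found rectangles of every aspect ratio on all rectifiable curves, using microlocal sheaf theory.
\end{itemize}

The main obstacle for rough curves is that squares inscribed in smooth approximations may shrink to a point. Tao overcame it, for the curves below, by means of an identity between areas. In this paper we reprove his theorem by solving an extremal problem instead. Throughout, $t_0<t_1$ are real numbers and $f,g\colon[t_0,t_1]\to\R$ are functions with
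\begin{equation}\label{hyp}
f(t_0)=g(t_0),\qquad f(t_1)=g(t_1),\qquad f<g\ \text{ on }(t_0,t_1).
\end{equation}
We write $\Gamma$ for the union of their graphs.

\begin{theorem}[{Tao \cite[Theorem 1.2]{tao}}]\label{main}
If $f$ and $g$ obey \eqref{hyp} and are $(1-\eps)$-Lipschitz for some $\eps>0$, then $\Gamma$ inscribes a square.
\end{theorem}

The original proof is the simplest earlier one that we know. It uses the contraction mapping theorem to build a Lipschitz family of squares with three vertices on the extended graphs, and shows that the fourth vertex traces a simple arc. It then computes the area under this arc from a conservation law, of a kind also found by Karasev \cite{karasev}. Finally, the Jordan curve theorem and Stokes' theorem for rectifiable curves force the arc to meet the upper graph.

Our proof, given in Section \ref{pos-sec}, uses none of these steps. Let $\Omega$ be the region between the graphs. Among the solid squares with sides of slope $\pm1$, choose $D$ to minimise the area of the symmetric difference $D\triangle\Omega$. Dilating $D$ about a corner shows that any two adjacent sides have exactly half of their combined length in $\Omega$. It follows that $\Gamma$ divides the four sides of $D$, taken in cyclic order, in the same ratio. The four division points then form a square, as in the classical diagram for Pythagoras' theorem; see Figure \ref{fig}.

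\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.25]
\filldraw[fill=black!10,thick]
(-3.2,0.2)--(-2.4,0.4)--(-1.6,1.0)--(-0.8,1.2)--(-0.1,1.45)--(0.6,0.95)
--(1.2,0.8)--(2,0.6)--(3.2,-0.3)--(2.5,-0.5)--(1.7,-1.15)--(0.8,-1.2)
--(0.2,-1.4)--(-0.4,-1.4)--(-1.2,-0.8)--(-2.2,-0.6)--cycle;
\draw (2,0) node[below right]{$V_1$}--(0,2) node[above]{$V_2$}
--(-2,0) node[left]{$V_3$}--(0,-2) node[below]{$V_4$}--cycle;
\draw[dashed] (1.2,0.8)--(-0.8,1.2)--(-1.2,-0.8)--(0.8,-1.2)--cycle;
\fill (1.2,0.8) circle (1.5pt) node[above right]{$W_1$};
\fill (-0.8,1.2) circle (1.5pt) node[above left]{$W_2$};
\fill (-1.2,-0.8) circle (1.5pt) node[below left]{$W_3$};
\fill (0.8,-1.2) circle (1.5pt) node[below right]{$W_4$};
\end{tikzpicture}
\caption{The region $\Omega$ (shaded), the square $D$ with corners $V_j$, and the inscribed square (dashed).}
\label{fig}
\end{figure}

The use of area to find inscribed quadrilaterals comes from Karasev and Tao. Minimising a symmetric difference is a familiar problem in shape matching; see \cite{afrw}, and see \cite{yon} for the case of translates and dilates of a convex shape. Balance conditions such as Lemma \ref{balance} below are the standard first order conditions for problems of this type. What appears to be new is the observation that the minimiser produces an inscribed square.

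The extremal property also bounds the size of this square from below.

\begin{theorem}[Sharp bound on the sidelength]\label{quant}
If $f$ and $g$ obey \eqref{hyp} and are $1$-Lipschitz, then $\Gamma$ inscribes a square of sidelength at least $\frac12\max(g-f)$. The constant $\frac12$ cannot be increased.
\end{theorem}

Rifford \cite{rifford} proved the lower bound with $0.018$ in place of $\frac12$. He noted that the best constant is at most $\frac12$, and suggested from computer experiments that it equals $\frac12$. We know of no earlier proof of this. We prove Theorem \ref{quant} in Section \ref{quant-sec}, and treat rectangles in Section \ref{rect-sec}. Neither section is needed for Theorem \ref{main}.

\section{Notation}

We write $|E|$ for the area of a measurable set $E\subset\R^2$, $1_E$ for its indicator function, and $\partial E$ for its boundary. We also write $a_+\coloneqq\max(a,0)$. A function $f$ is \emph{$C$-Lipschitz} if $|f(x)-f(x')|\le C|x-x'|$ throughout its domain.

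We extend $f$ and $g$ to $\R$ by making them constant on $(-\infty,t_0]$ and on $[t_1,\infty)$. This preserves their Lipschitz constants. The symbol $\Gamma$ still refers to the graphs over $[t_0,t_1]$ only. By \eqref{hyp}, the set
$$\Omega\coloneqq\{(x,y)\in\R^2: f(x)<y<g(x)\}$$
is non-empty, bounded and open, and $\partial\Omega\subset\Gamma$.

\section{Proof of the main theorem}\label{pos-sec}

Let $f,g$ be as in Theorem \ref{main}. We use the Lipschitz hypothesis in the following form:
\begin{equation}\label{mono}
\begin{gathered}
\text{as $(x,y)$ moves upward along a line of slope $\pm1$,}\\
\text{both $y-f(x)$ and $y-g(x)$ strictly increase.}
\end{gathered}
\end{equation}
In particular, such a line meets $\Gamma$ in at most two points, and meets $\Omega$ in a (possibly empty) interval.

\begin{definition}[Diamonds]
A \emph{diamond} is a closed solid square of positive sidelength whose sides have slope $\pm1$. The \emph{score} of a diamond $D$ is
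$$S(D)\coloneqq|D\cap\Omega|-\tfrac12|D|.$$
\end{definition}

Since $|D\triangle\Omega|=|\Omega|-2S(D)$, maximising the score is the extremal problem described in the introduction.

\begin{lemma}[The best diamond is balanced]\label{balance}
There is a diamond $D$ of maximal score. If two adjacent sides of $D$ have proportions $p$ and $q$ of their length in $\Omega$, then $p+q=1$.
\end{lemma}

\begin{proof}
A small diamond inside $\Omega$ has some score $\sigma>0$. Every diamond with score at least $\sigma$ meets $\Omega$ and has area between $2\sigma$ and $2|\Omega|$. Its centre and sidelength therefore lie in a fixed compact subset of $\R^2\times(0,\infty)$. The score is continuous in these parameters, so it attains its maximum at some $D$.

Choose orthonormal coordinates in which $D=[0,s]^2$ and the two given sides meet at $(s,s)$. For every $r>0$ the set $[0,r]^2$ is a diamond, and Fubini's theorem gives
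$$S([0,r]^2)=\int_0^r(h(t)-1)\,t\,dt,\qquad
h(t)\coloneqq\int_0^1\bigl(1_\Omega(t,\theta t)+1_\Omega(\theta t,t)\bigr)\,d\theta.$$
The function $1_\Omega$ is locally constant off $\Gamma$, and $\Gamma$ meets the two sides in finitely many points. By bounded convergence, $h$ is continuous at $s$. Thus $S([0,r]^2)$ has derivative $(h(s)-1)s$ at its maximum point $r=s$. Hence $p+q=h(s)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V_1,V_2,V_3,V_4$ be the right, top, left and bottom corners of $D$, with indices taken modulo $4$. By Lemma \ref{balance}, the proportions of the sides $V_1V_2$, $V_2V_3$, $V_3V_4$, $V_4V_1$ that lie in $\Omega$ are
$$p,\quad 1-p,\quad p,\quad 1-p$$
for some $p\in[0,1]$. Set
$$W_j\coloneqq(1-p)V_j+pV_{j+1}\in\partial D.$$
A quarter turn about the centre of $D$ takes each $W_j$ to $W_{j+1}$, so these points are the vertices of a non-degenerate square. It remains to show that they lie in $\partial\Omega\subset\Gamma$.

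Suppose first that $0<p<1$, so that every side meets $\Omega$. From $V_1$ one can reach $\Omega$ by moving upward along one side, and also by moving downward along another. By \eqref{mono}, the first fact gives $y<g(x)$ at $V_1$, and the second gives $y>f(x)$ there. Thus $V_1\in\Omega$, and likewise $V_3\in\Omega$. Each side therefore meets $\Omega$ in an interval starting at $V_1$ or $V_3$. The two intervals starting at $V_1$ cover proportion $p$ of $V_1V_2$ and proportion $1-p$ of $V_1V_4$, so they end at $W_1$ and $W_4$. Similarly, the two starting at $V_3$ end at $W_3$ and $W_2$. These endpoints are interior to their sides, so they lie in $\partial\Omega$.

If $p$ is $0$ or $1$, the $W_j$ are the corners of $D$. Each corner lies on a side of proportion $1$, which is contained in $\overline\Omega$. It also lies on a side of proportion $0$, which misses the open set $\Omega$. So again each $W_j$ lies in $\partial\Omega$.
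\end{proof}

\section{A quantitative variant}\label{quant-sec}

Let $M\coloneqq\max(g-f)$, and let $x_0$ be a point where this maximum is attained.

\begin{proof}[Proof of Theorem \ref{quant}]
Suppose first that $f,g$ are $(1-\eps)$-Lipschitz, and keep the notation of Section \ref{pos-sec}. The diamond
$$D_0\coloneqq\{(x,y): f(x_0)+|x-x_0|\le y\le g(x_0)-|x-x_0|\}$$
has area $M^2/2$, and its interior lies in $\Omega$. Hence the sidelength $\ell$ of the square $W_1W_2W_3W_4$ satisfies
$$\ell^2=\bigl(p^2+(1-p)^2\bigr)|D|\ \ge\ \tfrac12|D|\ \ge\ S(D)\ \ge\ S(D_0)=\tfrac14M^2.$$

If $f,g$ are only $1$-Lipschitz, apply this to $\lambda f,\lambda g$ and let $\lambda$ increase to $1$. The resulting squares lie in a bounded set and have sidelength at least $\lambda M/2$. A subsequence converges to a square of sidelength at least $M/2$ with vertices on $\Gamma$. The next example shows that the constant is sharp.
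\end{proof}

\begin{example}[A rhombus]
Fix $0<\lambda<1$, and let $g(x)=\lambda(1-|x|)$ and $f=-g$ on $[-1,1]$, so that $M=2\lambda$. We claim that every inscribed square has sidelength $M/(1+\lambda)$. The ratio of this to $M$ tends to $\frac12$ as $\lambda\to1$.

All chords of either graph have slope of magnitude less than $1$, so no two of them are perpendicular. Hence each graph contains exactly two vertices of an inscribed square, and these two are adjacent. If the centre is $(c,d)$, we may write the vertices on the graph of $g$ as $(c+u,d+v)$ and $(c-v,d+u)$. Those on the graph of $f$ are then $(c-u,d-v)$ and $(c+v,d-u)$. Therefore
$$2v=g(c+u)+g(c-u),\qquad 2u=g(c+v)+g(c-v).$$
Subtracting gives $|u-v|\le\lambda|u-v|$, so $u=v\ne0$. Now $g(c+u)=d+u=g(c-u)$, which forces $c=0$. Thus $u=g(u)$, so $u=\lambda/(1+\lambda)$. The sidelength is $2u=M/(1+\lambda)$.
\end{example}

\section{A rectangular variant}\label{rect-sec}

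For rectangles we replace the upper and lower halves of the diamond by two steeper wedges. The existence statement in the next theorem is due to Greene and Lobb \cite{gl-graphs}.

\begin{theorem}[Rectangles]\label{rect}
Let $f,g$ obey \eqref{hyp} and be $1$-Lipschitz, and let $m\ge1$. Then $\Gamma$ inscribes a rectangle with sidelengths $\ell$ and $m\ell$ for some $\ell\ge M/(1+m^2)$.
\end{theorem}

\begin{proof}
By Theorem \ref{quant} we may assume $m>1$. Put $k\coloneqq m/(1+m^2)$. For $c\in\R$ and $z\ge w$, define $J(c,z,w)\coloneqq\frac k2(z-w)^2-A-B$, where
\begin{align*}
A&\coloneqq\int_\R\bigl(z-m|x-c|-g(x)\bigr)_+\,dx,\\
B&\coloneqq\int_\R\bigl(f(x)-w-m|x-c|\bigr)_+\,dx.
\end{align*}
At $(c,z,w)=(x_0,g(x_0),f(x_0))$ we have $A=B=0$ and $J=kM^2/2$.

We first show that the continuous function $J$ attains its maximum. Choose $C$ with $|f|,|g|\le C$. Then
$$A\ge\frac{(z-C)_+^2}{m},\qquad B\ge\frac{(-w-C)_+^2}{m},\qquad A+B\ge\frac{(z-w-2C)_+^2}{2m}.$$
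Since $k<1/m$, the difference $z-w$ is bounded on the set $\{J\ge0\}$. Hence so are $A$ and $B$, and therefore so are $z$ and $w$. For $z,w$ in this bounded range, both integrands vanish unless $|x-c|\le R$, for some fixed $R$. Thus $J$ does not change as $c$ varies within $(-\infty,t_0-R]$ or within $[t_1+R,\infty)$. We may therefore maximise over a compact set.

Let $(c,z,w)$ be a maximum point. There $J\ge kM^2/2$, so $z-w\ge M>0$. As $m>1$, the expressions in parentheses in $A$ and $B$ increase strictly for $x\le c$ and decrease strictly for $x\ge c$. So each has at most two zeros, and they are positive exactly on intervals $(c-v,c+u)$ and $(c-u',c+v')$ respectively, where we write an empty interval as $(c,c)$. By dominated convergence we may differentiate under the integral sign. This gives
\begin{align*}
0=\partial_zJ&=k(z-w)-(u+v),\\
0=\partial_wJ&=-k(z-w)+(u'+v'),\\
0=\partial_cJ&=-m(u-v)+m(u'-v').
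\end{align*}
Thus $u'=u$, $v'=v$ and $u+v=k(z-w)>0$. In particular both intervals are non-empty, and their endpoints are zeros of the corresponding expressions. Hence the points
\begin{align*}
P_1&\coloneqq(c+u,z-mu),& P_2&\coloneqq(c-v,z-mv),\\
P_3&\coloneqq(c-u,w+mu),& P_4&\coloneqq(c+v,w+mv)
\end{align*}
lie on the extended graphs. Using $z-w=(m+\frac1m)(u+v)$, we find
$$P_1-P_2=P_4-P_3=\bigl(u+v,\,m(v-u)\bigr),\qquad P_1-P_4=\tfrac1m\bigl(m(u-v),\,u+v\bigr).$$
So $P_1P_2P_3P_4$ is a rectangle with sidelengths $\ell$ and $m\ell$, where
$$\ell\ge\frac{u+v}m\ge\frac{M}{1+m^2}.$$

Finally, we check that the vertices lie on $\Gamma$, by the argument used in \cite[\S3]{tao}. Suppose a vertex $(x,y)$ has $x<t_0$. Every other point $(x',y')$ of the extended graphs satisfies $|y'-y|\le(x'-t_0)_+<|x'-x|$. So no two such points subtend a right angle at $(x,y)$, a contradiction. The case $x>t_1$ is symmetric.
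\end{proof}

\begin{remark}
We do not recover the full range of Lipschitz constants in \cite{gl-graphs}. For constants greater than $1$, a side of a diamond can cross a graph many times, and Lemma \ref{balance} would no longer locate the crossings.
\end{remark}

\end{document}
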